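\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\WO}{\mathring{W}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Elliptic equations in convex domains]{On elliptic equations in arbitrary convex domains with coefficients measurable in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for second-order elliptic equations in non-divergence form whose leading coefficients are merely measurable in one direction. For $p\in(1,2]$ we prove the $W^2_p$-estimate and solvability in an arbitrary convex domain, bounded or not, with a constant that depends neither on the domain nor on the direction. Such results were known in half spaces and orthants aligned with the coefficients. We also allow small mean oscillations in the remaining directions, and the distinguished direction may change from ball to ball. As an application, we obtain a weak type $(1,1)$ estimate for the Hessian.
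\end{abstract}

\maketitle

\section{Introduction}

We consider the Dirichlet problem
$$
Lu-\lambda u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
$$
where $\Omega\subset\bR^d$, $d\ge2$, is a convex domain, $\lambda\ge0$, and
$$
Lu=a^{ij}D_{ij}u+b^iD_iu+cu .
$$
The coefficients are bounded measurable functions on $\bR^d$. The matrix $a=(a^{ij})$ is symmetric and, for some $\delta\in(0,1)$,
\begin{equation}\label{ell}
\delta|\xi|^2\le a^{ij}\xi^i\xi^j\le\delta^{-1}|\xi|^2\quad\text{for all }\xi\in\bR^d .
\end{equation}
The model case is a layered medium, $a=a(e\cdot x)$ with a unit vector $e$, where nothing is assumed about the regularity of the layers.

In the whole space such coefficients are well understood. The $W^2_2$-estimate is due to Chiti \cite{Chi}. Kim and Krylov \cite{KK07} treated $p>2$ and allowed vanishing mean oscillation (VMO) along the layers. Krylov \cite{Kr09} let the direction $e$ depend on the ball, and Dong \cite{D12} extended this to all $p\in(1,\infty)$. For coefficients measurable in two directions, Dong and Krylov \cite{DKr10} obtained the estimate for $p\ge2$ close to $2$.

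Less is known near a boundary that cuts across the layers. Dong \cite{D13} proved the $W^2_p$-estimate, $1<p\le2$, for the Dirichlet problem in the half space $\{x^1>0\}$ with $a=a(x^2)$. He also allowed small mean oscillations in the other variables, and deduced the estimate for VMO coefficients in convex wedges. Dong and Kim \cite{DK14a} extended the half space theorem to parabolic equations in the orthants $\{x^1>0,\dots,x^k>0\}$, with layers orthogonal to the axis $x^d$. They applied it to simple convex polytopes, with coefficients depending on time only. The ranges of $p$ in the half space theorems of \cite{D13}, for both the Dirichlet and the Neumann problem, are sharp \cite{DK14b}.

For general convex domains, the results we know concern other classes of coefficients. For the Laplacian the case $p=2$ goes back to Kadlec \cite{Ka64}, and the case $1<p<2$ to Adolfsson \cite{Ad93} and Fromm \cite{Fr93}. Continuous coefficients can then be frozen; see Qiu and Tang \cite{QT} for polyhedra. Measurable coefficients are admissible for $p$ at or near $2$ in the plane or under the Cordes condition \cite{Ta66,HW07}. This leaves the following question: \emph{does the $W^2_p$-estimate for layered coefficients hold in every convex domain, whatever the position of the layers?}

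We show that it does. Let $p\in(1,2]$, $\lambda\ge0$, and $L=a^{ij}(e\cdot x)D_{ij}$. Theorem \ref{thm1} states that, in any convex domain $\Omega$, every $u\in W^2_p(\Omega)$ vanishing on $\partial\Omega$ satisfies
\begin{equation}\label{main}
\lambda\|u\|_{L_p(\Omega)}+\lambda^{1/2}\|Du\|_{L_p(\Omega)}+\|D^2u\|_{L_p(\Omega)}\le N\|Lu-\lambda u\|_{L_p(\Omega)},
\end{equation}
where $N$ depends only on $d$, $\delta$, and $p$. The Dirichlet problem is uniquely solvable for $\lambda>0$, and also for $\lambda=0$ if $\Omega$ is bounded. Theorem \ref{thm2} extends this to coefficients that, in each small ball, are close in the mean to a function of one variable, the direction depending on the ball. These two theorems contain Theorems 3.1, 4.2, and 5.2 of \cite{D13} and the elliptic case of \cite[Theorem 2.1]{DK14a}. We have not found Theorem \ref{thm1} in the literature even for a ball. The range of $p$ is optimal (Remark \ref{sharp}). We do not treat the Neumann problem or parabolic equations.

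The arguments of \cite{D13,DK14a} differentiate the equation in directions adapted both to the layers and to the faces of the domain. A general convex domain has no such directions, so we proceed differently. Let $\Omega$ be the region above the graph of a convex function $\phi$. At each boundary point and each scale $r$, we compare $u$ with a solution in a supporting half space. By \cite{DKr10}, the Hessian of that solution lies in $L_q$ for some $q>2$, so its $L_p$ norm over a thin boundary layer is small. The error of the comparison is governed by the slope of $u$ times the density
$$
\beta=r^{2-d}\mu(B'_r),\qquad \mu=\Delta\phi .
$$
For $p=2$, a bound on the slope alone gives the same error at every scale, and the sum over scales diverges. However, the slope itself drops by a factor $1-c\beta$ from one scale to the next. Since one measure controls both the error and the decay, the errors can be summed by a discrete Hardy inequality and an integration against $\mu$. This is Lemma \ref{key}, the main point of the paper. A separate argument for the thin parts of $\Omega$ makes the constant independent of the domain.

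Several ingredients come from earlier work. The decay of the slope near a non-flat convex boundary is the mechanism behind the counterexample to the Hopf lemma by Apushkinskaya and Nazarov \cite{AN16}; see also Li and Wang \cite{LW06}. Interior estimates on Whitney balls were combined with boundary approximation by Li, Li, and Zhang \cite{LLZ} in $C^{1,\alpha}$ domains. The iteration of resolvents in Lemma \ref{comp} is in the spirit of \cite[Chapter 11]{Kr08}.

As an application, Theorem \ref{thm3} gives a weak type $(1,1)$ estimate for $D^2u$, again uniformly in the domain. This endpoint is not contained in \cite{D13} for the half space. For the Laplacian in convex domains see \cite{Fr93}, and for coefficients with Dini or piecewise Dini mean oscillation in smooth domains see \cite{DKs17,DX}.

Section \ref{sec2} collects the auxiliary estimates. Section \ref{sec3} deals with domains above a convex graph. The main theorems are stated and proved in Section \ref{sec4}, and the applications are in Section \ref{sec5}. Two geometric lemmas are proved in the appendix.

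\section{Some auxiliary estimates}\label{sec2}

A convex domain is any nonempty open convex set. We write $x=(x^1,x')$ with $x'\in\bR^{d-1}$, denote balls in $\bR^{d-1}$ by $B'_r(y)$, and put $\Omega_r(x)=\Omega\cap B_r(x)$. The space $\WO^1_p(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $W^1_p(\Omega)$, and $\WO^2_p(\Omega)=\WO^1_p(\Omega)\cap W^2_p(\Omega)$.

Functions are set equal to zero where they are not defined. In particular, $D^2u$ and $Lu$ are computed in the domain of $u$ and then extended by zero. With this convention $\|g\|_s=\|g\|_{L_s(\bR^d)}$ and, for a ball $B$,
$$
\av{g}_{s,B}=\Big(\frac1{|B|}\int_B|g|^s\,dx\Big)^{1/s}.
$$

\begin{assumption}[$\gamma,R_0$]\label{A}
For every ball $B$ of radius at most $R_0$ there are a unit vector $e$ and a measurable symmetric matrix function $\bar a$ on $\bR$ satisfying \eqref{ell} such that
$$
\frac1{|B|}\int_B|a(x)-\bar a(e\cdot x)|\,dx\le\gamma .
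$$
\end{assumption}

The assumption is invariant under rigid motions. Layered coefficients satisfy it for all $\gamma,R_0>0$. Until the end of Section \ref{sec3} we take $b=c=0$. We use two known results in the whole space.

\begin{theorem}\label{known}
{\rm(i) (\cite[Theorem 2.5]{D12})} Let $s\in(1,\infty)$. There are $\gamma_0>0$, $\Lambda\ge1$, and $N$, depending only on $d,\delta,s$, with the following property. Under Assumption \ref{A} $(\gamma_0,R_0)$, for $\lambda\ge\Lambda R_0^{-2}$ the operator $L-\lambda$ maps $W^2_s(\bR^d)$ onto $L_s(\bR^d)$, and
$$
\lambda\|U\|_s+\lambda^{1/2}\|DU\|_s+\|D^2U\|_s\le N\|LU-\lambda U\|_s,\qquad U\in W^2_s(\bR^d).
$$

{\rm(ii) (\cite[Theorem 2.8]{DKr10})} There are $q>2$ and $N$, depending only on $d,\delta$, such that if $a=a(x^1,x^2)$, then $\|D^2U\|_q\le N\|LU\|_q$ for all $U\in W^2_q(\bR^d)$.
\end{theorem}

In (i) the dependence on $R_0$ comes from the case $R_0=1$ by dilation. By the usual cutoff and interpolation argument, (i) gives
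\begin{equation}\label{int}
\av{D^2u}_{s,B_r}\le N\av{Lu}_{s,B_{2r}}+Nr^{-2}\av{u}_{1,B_{2r}}
\end{equation}
for $r\le R_0$ and $u\in W^2_s(B_{2r})$. Likewise (ii) gives \eqref{int} with $s=q$ for all $r$ when $a=a(x^1,x^2)$.

In the rest of this section and in Section \ref{sec3}, $a$ is smooth with bounded derivatives. No constant depends on this smoothness. If $G$ is a bounded convex domain and $u\in C(\bar G)$, there is a unique $h\in C^2(G)\cap C(\bar G)$ with $Lh=0$ in $G$ and $h=u$ on $\partial G$ \cite[Theorem 6.13]{GT}. We call $h$ the \emph{$L$-replacement} of $u$ in $G$.

\begin{lemma}\label{half}
Let $a=a(e\cdot x)$ and let $H$ be an open half space with $0\in\partial H$. Suppose that $v\in C^2(H\cap B_r)\cap C(\overline{H\cap B_r})$, $Lv=0$ in $H\cap B_r$, and $v=0$ on $\partial H\cap B_r$. Then
$$
\av{D^2v}_{q,B_{r/2}}\le N(d,\delta)\,r^{-2}\av{v}_{1,B_r}.
$$
\end{lemma}

\begin{proof}
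Rotate so that $H=\{x^1>0\}$ and $e$ lies in the $(x^1,x^2)$-plane. The function $v$ is smooth up to $\partial H\cap B_r$. Extend $v$ and $a^{1j}=a^{j1}$, $j\ne1$, oddly in $x^1$, and the other coefficients evenly. The extension of $v$ is locally in $W^2_\infty(B_r)$. It solves a homogeneous equation whose coefficients satisfy \eqref{ell} and depend only on $(x^1,x^2)$. Now use the local form of Theorem \ref{known} (ii).
\end{proof}

\begin{lemma}\label{comp}
Let $s\in(1,\infty)$. There is $\gamma_1(s)=\gamma_1(d,\delta,s)\in(0,\gamma_0]$ such that the following holds under Assumption \ref{A} $(\gamma_1(s),R_0)$. Let $G$ be a bounded domain, and let $w\in C^2(G)\cap C(\bar G)$ vanish on $\partial G$, with $Lw$ bounded.

{\rm(i)} If $\lambda\ge\Lambda R_0^{-2}$, then $\lambda\|w\|_s\le N(d,\delta,s)\|Lw-\lambda w\|_s$.

{\rm(ii)} If $G\subset B_r$ and $r\le\rho R_0$, then $\|w\|_s\le N(d,\delta,s,\rho)\,r^2\|Lw\|_s$.
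\end{lemma}

\begin{proof}
Let $\mathcal R=(\lambda-L)^{-1}$ in $\bR^d$. Since $a$ is smooth, $\mathcal R$ maps nonnegative functions in $L_s\cap L_\infty$ to nonnegative functions that lie in $W^2_\sigma$ for all $\sigma\in[s,\infty)$. The maximum principle gives $|w|\le\mathcal R(|Lw-\lambda w|1_G)$, and (i) follows.

For (ii), dilate so that $r=1$. Put $s_k=ds/(d+1-k)$, $k=1,\dots,d$. Choose $\gamma_1$, and $\lambda=\lambda(d,\delta,s,\rho)$, so that Theorem \ref{known} (i) applies with all these exponents. Let $g=|Lw|1_G$, $U_1=\mathcal Rg$, and $U_{k+1}=\lambda\mathcal RU_k$. We have $W^2_{s_k}\subset L_{s_{k+1}}$ for $k<d$, and $W^2_{s_d}\subset L_\infty$. Hence
$$
\|U_1\|_s+\dots+\|U_d\|_s+\|U_d\|_\infty\le N\|g\|_s .
$$
Since $L(U_1+\dots+U_d)=\lambda U_d-g$, the maximum principle yields
$$
|w|\le U_1+\dots+U_d+\frac{\lambda}{2\delta}\|U_d\|_\infty(1-|x|^2)\quad\text{in }G .
$$
This proves (ii).
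\end{proof}

In particular, let $\Omega$ be convex, $r\le R_0$, and $u\in C^2(\overline{\Omega_r(x)})$. Then the $L$-replacement $h$ of $u$ in $\Omega_r(x)$ satisfies
\begin{equation}\label{repl}
\av{u-h}_{s,B_r(x)}\le Nr^2\av{Lu}_{s,B_r(x)} .
\end{equation}

The next lemma uses only \eqref{ell}. Its part (iii) is a one-step form of the decay found in \cite{AN16}.

\begin{lemma}\label{bar}
Let $\Omega$ be a convex domain and $z\in\bar\Omega$. Let $h\in C^2(\Omega_r(z))\cap C(\overline{\Omega_r(z)})$ satisfy $Lh=0$ in $\Omega_r(z)$ and $h=0$ on $\partial\Omega\cap B_r(z)$.

{\rm(i)} $|h|\le N(d,\delta)\av{h}_{1,B_r(z)}$ in $\Omega_{r/2}(z)$.

Suppose further that $H\supset\Omega$ is an open half space with $z\in\partial H$, and let $\ell$ be the distance to $\partial H$.

{\rm(ii)} $|h|\le N(d,\delta)\,r^{-1}\av{h}_{1,B_r(z)}\,\ell$ in $\Omega_{r/2}(z)$.

{\rm(iii)} Suppose that for some $\sigma\in(0,1)$, $\omega\in[0,1]$, and $z^*\in\partial H$,
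$$
B_{\sigma r}(z^*)\subset B_{r/2}(z),\qquad \ell\ge\omega r\quad\text{in }\Omega_{\sigma r}(z^*).
$$
If $|h|\le\ell$ in $\Omega_r(z)$, then $|h|\le(1-c_0\omega)\ell$ in $\Omega_{r/2}(z)$, where $c_0=c_0(d,\delta,\sigma)>0$.
\end{lemma}

\begin{proof}
The local maximum principle at the boundary \cite[Theorem 9.26]{GT} gives (i), even in $\Omega_{3r/4}(z)$. Then (ii) follows by the standard exterior ball barrier, placed at the projection of a given point to $\partial H$.

To prove (iii), take $r=1$ and $z=0$. Let $\chi$ solve $L\chi=0$ in $H\cap B_1$ with continuous boundary values in $[0,1]$ that equal $1$ in $B_{\sigma/4}(z^*)$ and vanish outside $B_{\sigma/2}(z^*)$. Then $0\le\chi\le1$. We claim that, with $N_1\ge1$ and $c_1>0$ depending only on $d,\delta,\sigma$,
\begin{equation}\label{chi}
\chi\le N_1\ell\ \text{ in }(H\cap B_1)\setminus B_\sigma(z^*),\qquad \chi\ge c_1\ell\ \text{ in }H\cap B_{1/2}.
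\end{equation}
The first bound is trivial where $\ell\ge\sigma/8$. At any other point, apply (ii) to the convex domain $H\cap B_1$, in the ball of radius $\sigma/4$ about the projection of that point to $\partial H$. For the second bound, (ii) applied to $1-\chi$ in $H\cap B_{\sigma/4}(z^*)$ shows that $\chi\ge1/2$ at a point near $z^*$ at a fixed distance from $\partial H$. By the Krylov--Safonov Harnack inequality, $\chi\ge N^{-1}$ in $\{\ell\ge1/16\}\cap H\cap B_{7/8}$. Hopf's interior ball barrier then gives the second bound.

In $\Omega_\sigma(z^*)$ we have $\omega\chi\le\omega\le\ell$. Together with \eqref{chi}, this shows that $\Psi=\ell-\omega\chi/N_1$ is nonnegative in $\overline{\Omega_1(0)}$. Moreover $L\Psi=0$, and $\Psi=\ell$ on $\partial B_1$. By the maximum principle $|h|\le\Psi$, and (iii) follows from \eqref{chi}.
\end{proof}

The following two geometric facts are proved in the appendix.

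\begin{lemma}\label{cvx}
Let $\phi$ be a convex function on $\bR^{d-1}$ with Lipschitz constant at most $K_0$. Let $\mu=\Delta\phi$, a nonnegative measure, and
$$
\beta(y,r)=r^{2-d}\mu(B'_r(y)).
$$
Fix $y$ and a subgradient $\xi$ of $\phi$ at $y$, and put $\psi(\eta)=\phi(\eta)-\phi(y)-\xi\cdot(\eta-y)\ge0$. Then, with $N=N(d)$,
$$
\beta(y,r)\le NK_0,\qquad \sup_{B'_r(y)}\psi\le Nr\beta(y,2r).
$$
Moreover, there is $y^*$ with $|y^*-y|\le3r$ such that $\psi\ge N^{-1}r\beta(y,r)$ in $B'_r(y^*)$.
\end{lemma}

\begin{lemma}\label{scale}
Let $\Omega$ be a bounded smooth convex domain, $0<\varepsilon<2^{-d}$, $\sigma=\varepsilon/(4d)$, and $R_0>0$. There is a function $R:\bar\Omega\to(0,R_0]$ with Lipschitz constant at most $1/4$ such that for each $x_0\in\bar\Omega$, with $R=R(x_0)$, the following hold.

{\rm(i)} If $R<R_0$, then $|\Omega_R(x_0)|\le9^d\varepsilon|B_R|$.

{\rm(ii)} $\Omega_R(x_0)$ contains a ball of radius $4\sigma R$.

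{\rm(iii)} Let $B=B_{2\sigma R}(x_0)$. Either $B\subset\Omega$ or, after a rotation, $\Omega\cap B=\{x^1>\phi(x')\}\cap B$, where $\phi$ is convex on $\bR^{d-1}$ with Lipschitz constant at most $1/(2\sigma)$.
\end{lemma}

\section{Estimates above a convex graph}\label{sec3}

This section is devoted to the following estimate.

\begin{proposition}\label{graph}
Let $p\in(1,2]$ and $K_0\ge1$. Let $\Omega=\{x^1>\phi(x')\}$, where $\phi$ is convex with Lipschitz constant at most $K_0$. There are $\gamma>0$ and $N$, depending only on $d,\delta,p,K_0$, such that under Assumption \ref{A} $(\gamma,R_0)$,
$$
\|D^2u\|_p\le N\|Lu\|_p+NR_0^{-2}\|u\|_p
$$
for all $u\in C^2(\bar\Omega)$ that have compact support and vanish on $\partial\Omega$.
\end{proposition}

By dilation we take $R_0=1$. Fix exponents $1<s<s_1<p$ depending only on $p$, put $\tau=1/s-1/s_1$, and assume $\gamma\le\min\{\gamma_1(s),\gamma_1(p)\}$. Let $r_k=2^{-k}$, and let $\kappa=2^j$ be the least power of $2$ with $\kappa\ge32K_0$. In this section $N$ depends only on $d,\delta,p,K_0$.

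The maps $z(y)=(\phi(y),y)$ and $t(x)=x^1-\phi(x')$ have Lipschitz constants at most $2K_0$. Given $y$, take $\xi$ and $\psi$ from Lemma \ref{cvx}, let $H=\{x^1>\phi(y)+\xi\cdot(x'-y)\}$, and let $\ell$ be the distance to $\partial H$. Then $\Omega\subset H$ and
\begin{equation}\label{tl}
\sqrt{1+|\xi|^2}\,\ell(x)=t(x)+\psi(x')\quad\text{in }\bar H .
\end{equation}
Write $f=Lu$ and, with $B=B_r(z(y))$,
$$
M(y,r)=r^{-1}\av{u}_{1,B},\qquad F(y,r)=\av{f}_{s,B},\qquad A(y,r)=\av{D^2u}_{s_1,B}.
$$
If $x'=y$ and $r_k/2<t(x)<r_k$, then $x\in B_{r_k}(z(y))$. So $F(y,r_k)^s$ is at most the non-centered maximal function of $|f|^s$ at $x$, and similarly for $A$. The strips $\{r_k/2<t<r_k\}$ are disjoint, so the Hardy--Littlewood theorem gives
\begin{equation}\label{carl}
\begin{split}
\sum_{k\in\mathbb Z}r_k\int_{\bR^{d-1}}F(y,r_k)^p\,dy&\le N\|f\|_p^p,\\
\sum_{k\in\mathbb Z}r_k\int_{\bR^{d-1}}A(y,r_k)^p\,dy&\le N\|D^2u\|_p^p .
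\end{split}
\end{equation}

We first estimate the total error caused by the curvature of the boundary.

\begin{lemma}\label{key}
We have
$$
\Sigma:=\sum_{k\ge0}r_k^{1-p}\int_{\bR^{d-1}}\beta(y,r_k)^pM(y,r_k)^p\,dy\le N\|f\|_p^p+N\|u\|_p^p .
$$
\end{lemma}

\begin{proof}
Write $\beta_k,M_k,F_k$ for the functions $\beta,M,F$ at $r=r_k$, and put $g_k=r_kF_k$.

\emph{Step 1: passing to the measure $\mu$.} If $|y-\eta|<r_k$, then $\beta_k(\eta)\le N\beta_{k-j}(y)$ and $M_k(\eta)\le NM_{k-j}(y)$. Write one factor $\beta_k$ as an integral against $\mu$ and use Fubini's theorem. This gives
$$
\int\beta_k^pM_k^p\,d\eta\le Nr_k\int\beta_{k-j}^{p-1}M_{k-j}^p\,d\mu .
$$
For $|k|\le j$, H\"older's inequality, Fubini's theorem, and the bound $\beta\le N$ give $\int M_k^p\,d\mu\le N\|u\|_p^p$. Therefore
\begin{equation}\label{s1}
\Sigma\le N\|u\|_p^p+N\int\sum_{k\ge0}r_k^{2-p}\beta_{k+j}^{p-1}M_{k+j}^p\,d\mu .
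\end{equation}

\emph{Step 2: a recursion for the slope.} Fix $y\in\operatorname{supp}\mu$, so that all $\beta_k=\beta_k(y)$ are positive. All balls in this step are centered at $z=z(y)$ unless another center is shown. For $k\ge0$ let $h_k$ be the $L$-replacement of $u$ in $\Omega_{r_k}$, and put
$$
m_k=\sup_{\Omega_{r_{k+1}}}|h_k|/\ell .
$$
By \eqref{repl}, $\av{u-h_k}_{1,B_{r_k}}\le Nr_kg_k$. With Lemma \ref{bar} (ii) this implies
\begin{equation}\label{mM}
m_0\le N(M_0+g_0),\qquad M_{k+j}\le N(m_k+g_k).
\end{equation}
The function $h_{k+1}-h_k$ solves the homogeneous equation in $\Omega_{r_{k+1}}$ and vanishes on $\partial\Omega\cap B_{r_{k+1}}$. Its $L_1$ average over $B_{r_{k+1}}$ is at most $Nr_kg_k$. By Lemma \ref{bar} (ii),
$$
|h_{k+1}-h_k|\le Ng_k\ell\quad\text{in }\Omega_{r_{k+2}} .
$$

Next take $y^*$ from Lemma \ref{cvx} with radius $r_{k+j}$, and let $z^*$ be the point of $\partial H$ above $y^*$. Then $|z^*-z|\le6K_0r_{k+j}$, so $B_{r_{k+j}}(z^*)\subset B_{r_{k+2}}$. By \eqref{tl}, $\ell\ge N^{-1}r_{k+j}\beta_{k+j}$ in $\Omega_{r_{k+j}}(z^*)$. Lemma \ref{bar} (iii), with $r=r_{k+1}$ and $\sigma=2/\kappa$, shows that
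$$
|h_k|\le(1-\epsilon_k)m_k\ell\quad\text{in }\Omega_{r_{k+2}},\qquad \epsilon_k=c_2\beta_{k+j}\le1/2,
$$
for a small $c_2=c_2(d,\delta,K_0)>0$. Adding the last two estimates, we obtain
\begin{equation}\label{rec}
m_{k+1}\le(1-\epsilon_k)m_k+Ng_k .
\end{equation}

\emph{Step 3: summation over scales.} We claim that
\begin{equation}\label{hardy}
\sum_{k\ge0}r_k^{2-p}\beta_{k+j}^{p-1}m_k^p\le Nm_0^p+N\sum_{k\ge0}r_k^{2-p}\frac{g_k^p}{\beta_{k+j}} .
\end{equation}
If $p=2$, then \eqref{rec} and the convexity of the square give
$$
m_{k+1}^2\le(1-\epsilon_k)m_k^2+Ng_k^2/\epsilon_k ,
$$
and \eqref{hardy} follows by summing in $k$. If $p<2$, we use only $m_k\le m_0+N\sum_{i<k}g_i$. The weights $r_k^{2-p}$ decay geometrically, so Young's convolution inequality gives
$$
\sum_{k\ge0}r_k^{2-p}m_k^p\le Nm_0^p+N\sum_{k\ge0}r_k^{2-p}g_k^p .
$$
This implies \eqref{hardy} because $\beta\le N$.

By \eqref{mM}, \eqref{hardy}, and $\beta\le N$, the integrand in \eqref{s1} is bounded on $\operatorname{supp}\mu$ by
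$$
NM_0(y)^p+N\sum_{k\ge0}\frac{r_k^dF_k(y)^p}{\mu(B'_{r_{k+j}}(y))}.
$$

\emph{Step 4: integration against $\mu$.} The term $M_0^p$ was treated in Step 1. For fixed $k$, partition $\bR^{d-1}$ into congruent cubes $Q$ of diameter $r_{k+j}/2$. For $y,\eta\in Q$ we have $\mu(B'_{r_{k+j}}(y))\ge\mu(Q)$ and $F_k(y)\le NF_{k-1}(\eta)$. Hence
$$
\int\frac{r_k^dF_k(y)^p}{\mu(B'_{r_{k+j}}(y))}\,\mu(dy)\le r_k^d\sum_Q\sup_QF_k^p\le Nr_k\int F_{k-1}^p\,d\eta .
$$
Summing in $k$ and using \eqref{carl} completes the proof.
\end{proof}

We now approximate $u$ by a solution in the supporting half space.

\begin{lemma}\label{approx}
Let $y\in\bR^{d-1}$, $z=z(y)$, and $r\le1/\kappa$. Let $A,F,M,\beta$ be evaluated at $(y,\kappa r)$, and put
$$
E=F+\gamma^\tau A+r^{-1}\beta M .
$$
There is $v\in C^2(H\cap B_r(z))$ such that
$$
\av{u-v}_{1,B_r(z)}\le Nr^2E,\qquad \av{D^2v}_{q,B_{r/2}(z)}\le N(A+E).
$$
\end{lemma}

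\begin{proof}
All balls are centered at $z$. Take $e$ and $\bar a$ from Assumption \ref{A} for $B_{2r}$. After replacing $\gamma$ by $2\gamma$ there, we may assume that $\bar a$ is smooth. Let $\bar L=\bar a^{ij}(e\cdot x)D_{ij}$. By H\"older's inequality,
$$
\av{\bar Lu}_{s,B_{2r}}\le NF+N\gamma^\tau A\le NE .
$$
Let $h$ be the $\bar L$-replacement of $u$ in $\Omega_{2r}$. By \eqref{repl} and Lemma \ref{bar} (ii), applied to $\bar L$,
$$
\av{u-h}_{1,B_{2r}}\le Nr^2E,\qquad |h|\le m\ell\ \text{ in }\Omega_r,\qquad m:=N(M+rE).
$$

The zero extension of $h$ is continuous in $B_{2r}$. Let $v$ be its $\bar L$-replacement in $H\cap B_r$. Then $v=0$ on $\partial H\cap B_r$, and $|v|\le m\ell$ by the maximum principle. By \eqref{tl} and Lemma \ref{cvx}, $\ell\le\psi\le Nr\beta$ in $(\bar H\setminus\Omega)\cap B_r$. Thus $|v-h|\le Nmr\beta$ in this set, which contains $\partial\Omega\cap B_r$. Since $v=h$ on $\bar\Omega\cap\partial B_r$, the same bound holds in $\Omega_r$ by the maximum principle. As $mr\beta\le Nr^2E$, the first assertion follows.

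Let $\alpha$ be the mean of $D_1u$ over $\Omega_{\kappa r}$. For $x\in\Omega_r$,
$$
u(x)-\alpha t(x)=\int_{\phi(x')}^{x^1}\big(D_1u(\rho,x')-\alpha\big)\,d\rho ,
$$
and the segment of integration lies in $\Omega_{\kappa r}$. The Poincar\'e inequality in this convex set gives
\begin{equation}\label{poin}
\int_{\Omega_r}|u-\alpha t|\,dx\le2r\int_{\Omega_{\kappa r}}|D_1u-\alpha|\,dx\le Nr^{d+2}A .
\end{equation}
Since $\int_{\Omega_r}t\,dx\ge N^{-1}r^{d+1}$, it follows that $|\alpha|\le N(M+rA)$.

Let $\tilde\ell=\sqrt{1+|\xi|^2}\,\ell$. By \eqref{tl}, $|\tilde\ell-t^+|\le\psi\le Nr\beta$ in $H\cap B_r$. Combining this with \eqref{poin} and the first assertion, we get
$$
r^{-d}\int_{H\cap B_r}|v-\alpha\tilde\ell|\,dx\le Nr^2(A+E)+N(M+rA)r\beta\le Nr^2(A+E).
$$
The second assertion is now Lemma \ref{half} applied to $\bar L$ and $v-\alpha\tilde\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
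Let $\theta\in(0,1/16]$, to be chosen. Constants denoted by $N_\theta$ may depend on $\theta$, and those denoted by $N$ do not. Put
$$
S(\rho)=\{\rho<t\le2\rho\},\qquad S^*(\rho)=\{\rho/2<t<3\rho\}.
$$
Take $y,z,r,v$ as in Lemma \ref{approx}, and let $\rho=\theta r$. Cover $S(\rho)\cap B_{r/4}(z)$ by balls $B^i$ of radius $\rho/(8K_0)$, centered in this set, whose doubles $2B^i$ have overlap at most $N(d)$. The doubles lie in $S^*(\rho)\cap B_{r/2}(z)$.

By the Poincar\'e inequality there are affine functions $P_i$ with $\av{v-P_i}_{1,2B^i}\le N\rho^2\av{D^2v}_{p,2B^i}$. Applying \eqref{int} to $u-P_i$, we get
$$
\int_{B^i}|D^2u|^p\,dx\le N\int_{2B^i}\big(|f|^p+|D^2v|^p\big)\,dx+N_\theta|B^i|\big(r^{-2}\av{u-v}_{1,B_r(z)}\big)^p .
$$
Sum in $i$. Since $|S^*(\rho)\cap B_{r/2}(z)|\le N\theta r^d$, H\"older's inequality and Lemma \ref{approx} yield
$$
\int_{S(\rho)\cap B_{r/4}(z)}|D^2u|^p\,dx\le N\int_{S^*(\rho)\cap B_{r/2}(z)}|f|^p\,dx+r^d\big(N\theta^{1-p/q}A^p+N_\theta E^p\big).
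$$
A point $x\in S(\rho)$ lies in $B_{r/4}(z(y))$ whenever $|y-x'|<r/(16K_0)$. Any point $x$ lies in $B_{r/2}(z(y))$ only if $|y-x'|<r$. So integration against $r^{1-d}dy$ gives
$$
\int_{S(\theta r)}|D^2u|^p\,dx\le N\int_{S^*(\theta r)}|f|^p\,dx+r\int_{\bR^{d-1}}\big(N\theta^{1-p/q}A^p+N_\theta E^p\big)\,dy .
$$

Now sum over $r=r_k/\kappa$, $k\ge0$. The strips $S(\theta r)$ cover $\{0<t\le2\theta/\kappa\}$, and the strips $S^*(\theta r)$ have bounded overlap. In the rest of $\Omega$ we use \eqref{int} on balls of radius $\theta/(8\kappa K_0)$. By \eqref{carl},
$$
\|D^2u\|_p^p\le\big(N\theta^{1-p/q}+N_\theta\gamma^{\tau p}\big)\|D^2u\|_p^p+N_\theta\big(\|f\|_p^p+\|u\|_p^p+\Sigma\big).
$$
Since $p\le2<q$, we can choose first $\theta$ and then $\gamma$ so small that the first term is absorbed. Lemma \ref{key} finishes the proof.
\end{proof}

\section{Main theorems and proofs}\label{sec4}

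In the two theorems below the coefficients are only measurable and satisfy \eqref{ell}.

\begin{theorem}\label{thm1}
Let $p\in(1,2]$, let $\Omega\subset\bR^d$ be any convex domain, and let $L=a^{ij}(e\cdot x)D_{ij}$, where $e$ is any unit vector. Then \eqref{main} holds for all $\lambda\ge0$ and $u\in\WO^2_p(\Omega)$, with $N=N(d,\delta,p)$. For $\lambda>0$ and $f\in L_p(\Omega)$, the equation $Lu-\lambda u=f$ has a unique solution $u\in\WO^2_p(\Omega)$. The same is true for $\lambda=0$ if $\Omega$ is bounded.
\end{theorem}

\begin{theorem}\label{thm2}
Let $p\in(1,2]$ and $|b^i|,|c|\le K$. There are $\gamma>0$ and $N$, depending only on $d,\delta,p$, such that under Assumption \ref{A} $(\gamma,R_0)$ the following hold in every convex domain $\Omega\subset\bR^d$.

{\rm(i)} Let $\lambda\ge N(R_0^{-2}+K+K^2)$. Then \eqref{main} holds for all $u\in\WO^2_p(\Omega)$, and for each $f\in L_p(\Omega)$ the equation $Lu-\lambda u=f$ has a unique solution $u\in\WO^2_p(\Omega)$.

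{\rm(ii)} Let $\Omega$ be bounded and $b=c=0$. For each $f\in L_p(\Omega)$ the equation $Lu=f$ has a unique solution $u\in\WO^2_p(\Omega)$, and
$$
\|u\|_{W^2_p(\Omega)}\le N_1(d,\delta,p,R_0,\operatorname{diam}\Omega)\|f\|_{L_p(\Omega)} .
$$
\end{theorem}

\begin{remark}\label{sharp}
Theorem \ref{thm1} fails for every $p>2$, already for the Laplacian in a planar angle of opening close to $\pi$; see \cite[Remark 3.2]{D13}. So the slightly larger range $p<2+\varepsilon$, available in a half space or a fixed wedge \cite[Remark 3.3]{D13}, has no analogue that is uniform over convex domains. For $p\ne2$, one direction cannot be replaced by two, even when $\Omega=\bR^2$ \cite{DK14b}.
\end{remark}

\subsection{A uniform estimate in smooth convex domains}

\begin{proposition}\label{smooth}
Let $p\in(1,2]$, $b=c=0$, and let $a$ be smooth with bounded derivatives. There are $\gamma>0$ and $N$, depending only on $d,\delta,p$, such that under Assumption \ref{A} $(\gamma,R_0)$,
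$$
\|D^2u\|_p\le N\|Lu\|_p+NR_0^{-2}\|u\|_p
$$
for every bounded smooth convex domain $\Omega$ and every $u\in C^2(\bar\Omega)$ vanishing on $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $f=Lu$ and $\gamma\le\gamma_1(p)$. Take $R$ from Lemma \ref{scale}, with $\varepsilon$ to be chosen.

For any $\nu\in(0,1/2]$, the Vitali lemma provides finitely many $x_i\in\bar\Omega$ such that, with $R_i=R(x_i)$, the balls $B_{\nu R_i}(x_i)$ cover $\bar\Omega$ and the balls $B_{\nu R_i/5}(x_i)$ are disjoint. In $G_i:=\Omega_{R_i}(x_i)$ we have $3R_i/4\le R\le5R_i/4$. Hence the sets $G_i$ have overlap at most $N(d,\nu)$.

\emph{Step 1.} We show that, for a suitable $\varepsilon=\varepsilon(d,\delta,p)$,
\begin{equation}\label{thin}
\|R^{-2}u\|_p\le N\|f\|_p+NR_0^{-2}\|u\|_p .
\end{equation}
Use the covering with $\nu=1/2$. Suppose $R_i<R_0$, and let $h$ be the $L$-replacement of $u$ in $G_i$. By Lemma \ref{bar} (i) and Lemma \ref{scale} (i),
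$$
\int_{\Omega_{R_i/2}(x_i)}|h|^p\,dx\le N\varepsilon\int_{G_i}|h|^p\,dx .
$$
Together with \eqref{repl} for the exponent $p$, this gives
$$
R_i^{-2p}\int_{\Omega_{R_i/2}(x_i)}|u|^p\,dx\le N\varepsilon R_i^{-2p}\int_{G_i}|u|^p\,dx+N\int_{G_i}|f|^p\,dx .
$$
If $R_i=R_0$, the left-hand side is at most $R_0^{-2p}\int_{G_i}|u|^p\,dx$. Summing in $i$, we get
$$
\|R^{-2}u\|_p^p\le N\varepsilon\|R^{-2}u\|_p^p+N\|f\|_p^p+NR_0^{-2p}\|u\|_p^p,
$$
with $N$ independent of $\varepsilon$. Since $R$ is bounded away from zero, a small $\varepsilon$ gives \eqref{thin}.

\emph{Step 2.} Now $\varepsilon$ and $\sigma=\varepsilon/(4d)$ are fixed. Decrease $\gamma$ so that Proposition \ref{graph} applies with $K_0=1/(2\sigma)$. Use the covering with $\nu=\sigma$, and take standard cutoff functions $\zeta_i\in C_0^\infty(B_{2\sigma R_i}(x_i))$ equal to $1$ in $B_{\sigma R_i}(x_i)$. By Lemma \ref{scale} (iii), either Proposition \ref{graph} or Theorem \ref{known} (i) applies to $\zeta_iu$. As $R_i\le R_0$,
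$$
\|D^2u\|_{L_p(\Omega_{\sigma R_i}(x_i))}\le N\big(\|f\|_{L_p(G_i)}+R_i^{-1}\|Du\|_{L_p(G_i)}+R_i^{-2}\|u\|_{L_p(G_i)}\big).
$$
The set $G_i$ is convex, has diameter at most $2R_i$, and contains a ball of radius $4\sigma R_i$. So for every $\eta>0$,
$$
R_i^{-1}\|Du\|_{L_p(G_i)}\le\eta\|D^2u\|_{L_p(G_i)}+N(d,p,\sigma,\eta)R_i^{-2}\|u\|_{L_p(G_i)} .
$$
Take $p$th powers, sum in $i$, and choose $\eta$ small. The result is $\|D^2u\|_p\le N\|f\|_p+N\|R^{-2}u\|_p$, and \eqref{thin} completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}
We need one more elementary fact.

\begin{lemma}\label{slice}
Let $\Omega$ be a convex domain, $p\in(1,2]$, $\lambda>0$, and $u\in\WO^2_p(\Omega)$. Then
$$
\lambda^{1/2}\|Du\|_p\le N(d,p)\big(\|D^2u\|_p+\lambda\|u\|_p\big).
$$
If in addition $\Delta u=\lambda u$ in $\Omega$, then $u=0$.
\end{lemma}

\begin{proof}
Almost every line parallel to a given axis either misses $\Omega$ or meets it in an interval $I$ on which $u$ is in $W^2_p(I)$ and vanishes at the finite endpoints. If $|I|\ge\lambda^{-1/2}$, the one-dimensional version of the inequality is the usual interpolation inequality. Otherwise $u'$ has a zero in $I$, so $\|u'\|_{L_p(I)}\le\lambda^{-1/2}\|u''\|_{L_p(I)}$. Integration over the lines gives the first assertion.

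The function $w\mapsto w(w^2+\eta)^{(p-2)/2}$ is increasing for $\eta>0$. Integrating by parts and letting $\eta\to0$, we find $\int_Iu''|u|^{p-2}u\le0$. Hence $\int_\Omega\Delta u\,|u|^{p-2}u\,dx\le0$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In Steps 1--3 we assume $b=c=0$.

\emph{Step 1: smooth data.} In the setting of Proposition \ref{smooth}, let $\lambda\ge\Lambda R_0^{-2}$. Then \eqref{main} follows from that proposition, Lemma \ref{comp} (i), and Lemma \ref{slice}.

\emph{Step 2: existence.} Let $a_\eta$ be the standard mollification of $a$, with $\eta\le R_0/2$. It satisfies \eqref{ell} and Assumption \ref{A} $(N(d)\gamma,R_0/2)$. Indeed, given $B_r(x)$ with $r\le R_0/2$, take $\bar a$ and $e$ for the ball $B_{2\max\{r,\eta\}}(x)$. The mollification of $\bar a(e\cdot x)$ is again a function of $e\cdot x$. It differs from $a_\eta$ in $B_r(x)$ by at most $N\gamma$, in the mean if $r\ge\eta$ and pointwise if $r<\eta$.

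Let $\lambda\ge4\Lambda R_0^{-2}$ and $f\in L_p(\Omega)$. Choose bounded smooth convex domains $\Omega^n$ increasing to $\Omega$, functions $f_n\in C_0^\infty(\Omega^n)$ converging to $f$ in $L_p$, and mollifications $a_n$ converging to $a$ almost everywhere. Let $u_n\in C^\infty(\overline{\Omega^n})$ solve
$$
a_n^{ij}D_{ij}u_n-\lambda u_n=f_n\ \text{ in }\Omega^n,\qquad u_n=0\ \text{ on }\partial\Omega^n .
$$
For small $\gamma$, Step 1 applies to $u_n$ with a constant independent of $n$. So a subsequence of the zero extensions converges weakly in $\WO^1_p(\Omega)$, and weakly in $W^2_p$ on compact subsets of $\Omega$. The limit $u$ belongs to $\WO^2_p(\Omega)$, solves $Lu-\lambda u=f$, and satisfies \eqref{main}.

\emph{Step 3: uniqueness.} The operators $L_\vartheta=\vartheta L+(1-\vartheta)\Delta$, $\vartheta\in[0,1]$, satisfy the same hypotheses as $L$, so Step 2 applies to each of them. Suppose $L_\vartheta-\lambda$ is injective on $\WO^2_p(\Omega)$. Then \eqref{main} holds for $L_\vartheta$ and every $u\in\WO^2_p(\Omega)$. If $L_{\vartheta'}u-\lambda u=0$, it follows that
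$$
\lambda\|u\|_p+\|D^2u\|_p\le N|\vartheta-\vartheta'|\,\|D^2u\|_p .
$$
Thus $L_{\vartheta'}-\lambda$ is injective whenever $N|\vartheta-\vartheta'|<1$. By Lemma \ref{slice}, $L_0-\lambda$ is injective. After finitely many steps, so is $L-\lambda$. This proves (i) for $b=c=0$.

\emph{Step 4: lower-order terms.} If $\lambda\ge N(K+K^2)$ with $N$ large, then $\|b^iD_iu+cu\|_p$ is absorbed by the left-hand side of \eqref{main}. The method of continuity gives the solvability, and (i) is proved.

\emph{Step 5: proof of} (ii). For smooth data, Proposition \ref{smooth}, Lemma \ref{comp} (ii), and Lemma \ref{slice} give $\|u\|_{W^2_p}\le N_1\|Lu\|_p$. With this estimate in place of \eqref{main}, Steps 2 and 3 apply with $\lambda=0$, provided that $\Delta$ is injective on $\WO^2_p(\Omega)$. For $\Delta$, part (i) holds with every $R_0$, and hence with every $\lambda>0$. Letting $\lambda\to0$ gives $\|D^2u\|_p\le N\|\Delta u\|_p$. So a harmonic $u\in\WO^2_p(\Omega)$ is affine, and therefore zero.
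\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assumption \ref{A} holds for all $\gamma$ and $R_0$, and $K=0$. Thus Theorem \ref{thm2} (i) applies for all $\lambda>0$. The estimate for $\lambda=0$ follows by letting $\lambda\to0$. The last assertion is contained in Theorem \ref{thm2} (ii).
\end{proof}

\section{Applications}\label{sec5}

Theorem \ref{thm1} solves the Dirichlet problem for $a^{ij}(x^1)D_{ij}u=f$ in $W^2_p(B_1)$, $1<p\le2$, for arbitrary measurable coefficients. This problem was considered in \cite{DKr10}, for $p>2$ close to $2$, with coefficients continuous near $x^1=\pm1$, where the layers touch the sphere. In \cite{D13} it was considered for coefficients that are VMO in two half balls. Theorems \ref{thm1} and \ref{thm2} also cover circular cones and convex polytopes that are not simple, with layers in any position.

Our main application is an endpoint estimate. Its proof uses the divergence structure of layered operators, as in \cite{D12,D13}, and a duality argument of the kind used in \cite{DKs17}.

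\begin{theorem}\label{thm3}
Let $\Omega$ be a convex domain and $L=a^{ij}(e\cdot x)D_{ij}$. For every $u\in\WO^2_2(\Omega)$ with bounded support and every $t>0$,
$$
\big|\{x\in\Omega:|D^2u(x)|>t\}\big|\le N(d,\delta)\,t^{-1}\|Lu\|_{L_1(\Omega)} .
$$
\end{theorem}

\begin{proof}
Intersecting $\Omega$ with a large ball, we may assume that it is bounded. After a rotation and a division by $a^{11}$, we may assume $a=a(x^1)$ and $a^{11}=1$. Then $Lv=D_i(\tilde a^{ij}D_jv)$, where
$$
\tilde a^{11}=1,\qquad \tilde a^{1j}=0,\qquad \tilde a^{j1}=2a^{1j},\qquad \tilde a^{ij}=a^{ij}\qquad(i,j>1).
$$
The symmetric part of $\tilde a$ is $a$.

For $g\in L_2(\bR^d)$ let $Tg=D^2v$, where $v\in\WO^2_2(\Omega)$ solves $Lv=g$ in $\Omega$. By Theorem \ref{thm1}, $\|Tg\|_2\le N\|g\|_2$. By the Calder\'on--Zygmund decomposition in $\bR^d$, it suffices to show that
\begin{equation}\label{horm}
\int_{|x-x_0|\ge8r}|Tg|\,dx\le N\|g\|_1
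\end{equation}
whenever $g\in L_2$ is supported in $B_r(x_0)$ and has integral zero.

Take $x_0=0$ and $\rho\ge8r$. Put $\mathcal A=B_{2\rho}\setminus B_\rho$ and $\mathcal A^*=B_{4\rho}\setminus\bar B_{\rho/2}$. Cover $\mathcal A$ by $N(d)$ balls $B$ of radius $\rho/16$ centered in $\mathcal A$, so that $4B\subset\mathcal A^*$. If $2B\subset\Omega$, let $v_B$ be the mean of $v$ over $2B$. Otherwise let $v_B=0$; by convexity, $v$ then vanishes on a fixed portion of $4B$. In both cases $\|v-v_B\|_{L_2(2B)}\le N\rho\|Dv\|_{L_2(4B)}$. Apply Theorem \ref{thm1} to $\zeta(v-v_B)$, where $\zeta\in C_0^\infty(2B)$ equals $1$ in $B$. Since $g=0$ in $\mathcal A^*$, we obtain
\begin{equation}\label{cacc}
\int_{\mathcal A}|D^2v|\,dx\le N\rho^{d/2-1}\|Dv\|_{L_2(\mathcal A^*)} .
\end{equation}

Let $\Phi\in L_2(\mathcal A^*;\bR^d)$, and let $w\in\WO^1_2(\Omega)$ solve
$$
\int_\Omega\tilde a^{ij}D_j\varphi\,D_iw\,dx=\int_\Omega\Phi\cdot D\varphi\,dx\quad\text{for all }\varphi\in\WO^1_2(\Omega).
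$$
Then $\|Dw\|_2\le N\|\Phi\|_2$, and $w$ solves a homogeneous divergence form equation in $\Omega\cap B_{\rho/2}$. At each boundary point, the complement of $\Omega$ contains a half space through that point. We can therefore use the interior and boundary De Giorgi--Nash--Moser estimates \cite[Chapter 8]{GT}, and the Poincar\'e inequality as above. For the zero extension of $w$ they give
$$
\operatorname*{osc}_{B_r}w\le N(r/\rho)^\alpha\rho^{1-d/2}\|\Phi\|_2,\qquad \alpha=\alpha(d,\delta)>0 .
$$
Taking $\varphi=v$, we have $\int\Phi\cdot Dv\,dx=-\int gw\,dx$. Since $g$ has integral zero, duality yields
$$
\|Dv\|_{L_2(\mathcal A^*)}\le N(r/\rho)^\alpha\rho^{1-d/2}\|g\|_1 .
$$
Insert this in \eqref{cacc} and sum over $\rho=2^kr$, $k\ge3$. This proves \eqref{horm}.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{cvx} and \ref{scale}}

\begin{proof}[Proof of Lemma \ref{cvx}]
Take $y=0$, and note that $\Delta\psi=\mu$. Testing with a cutoff function equal to $1$ in $B'_r$ and supported in $B'_{2r}$ gives
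$$
r\beta(0,r)\le N\max_{\bar B'_{2r}}\psi\le NK_0r .
$$
Let the maximum be attained at $y_1$. By convexity, $\psi\ge\psi(y_1)$ in a closed half space whose boundary contains $y_1$. This half space contains a ball $B'_r(y^*)$ with $|y^*-y_1|=r$. This proves the first and the last assertions.

A smooth convex function $\chi$ satisfies $\chi(\eta)-\chi(0)\le\eta\cdot D\chi(\eta)$. By the divergence theorem,
$$
\int_{B'_{2r}}(\chi-\chi(0))\,d\eta\le\int_0^{2r}\rho\int_{B'_\rho}\Delta\chi\,d\eta\,d\rho .
$$
Applying this to mollifications of $\psi$ and passing to the limit, we get $\int_{B'_{2r}}\psi\,d\eta\le2r^2\mu(B'_{2r})$. Since $\psi$ is nonnegative and subharmonic,
$$
\sup_{B'_r}\psi\le Nr^{1-d}\int_{B'_{2r}}\psi\,d\eta\le Nr\beta(0,2r).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{scale}]
For $x\in\bar\Omega$ let $\Theta(x,r)=|\Omega_r(x)|/|B_r|$. This function is continuous in $r$, tends to $0$ as $r\to\infty$, and is nonincreasing in $r$ by convexity. By the interior ball condition, $\Theta\ge2^{-d}$ for all small $r$, uniformly in $x$. So $R_1(x)=\min\{r:\Theta(x,r)\le\varepsilon\}$ is bounded below by a positive number. Define
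$$
R(x)=\min\Big\{R_0,\ \inf_{y\in\bar\Omega}\big(R_1(y)+|x-y|/4\big)\Big\}.
$$
This function is positive and has Lipschitz constant at most $1/4$. Fix $x_0$ and write $R=R(x_0)$.

(i) If $R<R_0$, there is $y\in\bar\Omega$ with $R_1(y)+|x_0-y|/4<2R$. Then $B_R(x_0)\subset B_{9R}(y)$ and $\Theta(y,9R)\le\varepsilon$. Hence $\Theta(x_0,R)\le9^d\varepsilon$.

(ii) Since $R\le R_1(x_0)$, we have $|\Omega_R(x_0)|\ge\varepsilon|B_R|$. The volume of a bounded convex set is at most its inradius times its surface area. The surface area of $\Omega_R(x_0)$ is at most $|\partial B_R|=d|B_R|/R$. So its inradius is at least $\varepsilon R/d=4\sigma R$.

(iii) Suppose that $B$ meets $\partial\Omega$, and let $x^*$ be the center of the ball in (ii). Consider all supporting half spaces of $\Omega$ at points $z\in\partial\Omega\cap B$. The inner unit normal $\nu$ of such a half space satisfies $(x^*-z)\cdot\nu\ge4\sigma R$, and hence $(x^*-x_0)\cdot\nu\ge2\sigma R$. Choose the $x^1$-axis along $x^*-x_0$. Since $|x^*-x_0|\le R$, we get $\nu^1\ge2\sigma$. Each of these half spaces is thus the region above the graph of an affine function with slope at most $1/(2\sigma)$.

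Let $\phi$ be the supremum of these affine functions. It is finite, convex, and Lipschitz with the same constant, and $\Omega\subset\{x^1>\phi(x')\}$. If $x\in B\setminus\Omega$, the segment joining $x$ to a point of $\Omega\cap B$ meets $\partial\Omega$ at some $z\in B$. Then $x$ is not in the open supporting half space at $z$, so $x^1\le\phi(x')$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad93} V. Adolfsson, $L^p$-integrability of the second order derivatives of Green potentials in convex domains, \emph{Pacific J. Math.} 159 (1993), 201--225.

\bibitem{AN16} D. E. Apushkinskaya and A. I. Nazarov, A counterexample to the Hopf--Oleinik lemma (elliptic case), \emph{Anal. PDE} 9 (2016), 439--458.

\bibitem{Chi} G. Chiti, A $W^{2,2}$ bound for a class of elliptic equations in nondivergence form with rough coefficients, \emph{Invent. Math.} 33 (1976), 55--60.

\bibitem{D12} H. Dong, Parabolic equations with variably partially VMO coefficients, \emph{St. Petersburg Math. J.} 23 (2012), 521--539; numbering as in arXiv:0811.4124.

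\bibitem{D13} H. Dong, On elliptic equations in a half space or in convex wedges with irregular coefficients, \emph{Adv. Math.} 238 (2013), 24--49; numbering as in arXiv:1211.0081.

\bibitem{DK14a} H. Dong and D. Kim, Parabolic equations in simple convex polytopes with time irregular coefficients, \emph{SIAM J. Math. Anal.} 46 (2014), 1789--1819; arXiv:1303.4456.

\bibitem{DK14b} H. Dong and D. Kim, On the impossibility of $W^2_p$ estimates for elliptic equations with piecewise constant coefficients, \emph{J. Funct. Anal.} 267 (2014), 3963--3974.

\bibitem{DKs17} H. Dong and S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, \emph{Comm. Partial Differential Equations} 42 (2017), 417--435.

\bibitem{DKr10} H. Dong and N. V. Krylov, Second-order elliptic and parabolic equations with $B(\bR^2,VMO)$ coefficients, \emph{Trans. Amer. Math. Soc.} 362 (2010), 6477--6494.

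\bibitem{DX} H. Dong and L. Xu, Hessian estimates for non-divergence form elliptic equations arising from composite materials, arXiv:1904.10950.

\bibitem{Fr93} S. J. Fromm, Potential space estimates for Green potentials in convex domains, \emph{Proc. Amer. Math. Soc.} 119 (1993), 225--233.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{HW07} M. Hieber and I. Wood, The Dirichlet problem in convex bounded domains for operators in non-divergence form with $L^\infty$-coefficients, \emph{Differential Integral Equations} 20 (2007), 721--734.

\bibitem{Ka64} J. Kadlec, The regularity of the solution of the Poisson problem in a domain whose boundary is similar to that of a convex domain, \emph{Czechoslovak Math. J.} 14 (1964), 386--393.

\bibitem{KK07} D. Kim and N. V. Krylov, Elliptic differential equations with coefficients measurable with respect to one variable and VMO with respect to the others, \emph{SIAM J. Math. Anal.} 39 (2007), 489--506.

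\bibitem{Kr08} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Kr09} N. V. Krylov, Second-order elliptic equations with variably partially VMO coefficients, \emph{J. Funct. Anal.} 257 (2009), 1695--1712.

\bibitem{LLZ} D. Li, X. Li, and K. Zhang, $W^{2,p}$ estimates for elliptic equations on $C^{1,\alpha}$ domains, \emph{Math. Ann.} 387 (2023), 57--78.

\bibitem{LW06} D. Li and L. Wang, Boundary differentiability of solutions of elliptic equations on convex domains, \emph{Manuscripta Math.} 121 (2006), 137--156.

\bibitem{QT} W. Qiu and L. Tang, Global $W^{2,p}$ estimates for elliptic equations in the non-divergence form, arXiv:2110.04145.

\bibitem{Ta66} G. Talenti, Equazioni lineari ellittiche in due variabili, \emph{Matematiche (Catania)} 21 (1966), 339--376.

\end{thebibliography}

\end{document}
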